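\documentclass[aps,pre,amssymb,amsfonts,a4paper,twocolumn]{revtex4-1}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\artanh}{artanh}
\begin{document}

\title{Optimal thermodynamic bound on speed limit in systems with unidirectional transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Markov jump processes on finite networks whose links need not have a reverse transition. The known speed limits relating statistical length and thermodynamic cost in these systems treat the intrinsic speed as an arbitrary function of time. We show that the master equation restricts how long this speed can stay in any given range, and derive the resulting speed limit for arbitrary time-dependent rates. It involves two further totals. One is at most half the entropy produced on bidirectional links plus the mean number of unidirectional jumps, and the other measures the driving. The bound is never weaker than that of Gupta and Busiello, and it is the best possible for its inputs: unidirectional chains attain it in the limit of many states. For constant rates it exceeds the earlier bound by an explicit factor, which is always larger than one and grows exponentially with the squared length divided by the first total. Finally, for stochastic resetting at any rate, we obtain a sharp bound on the time that diverges at a nonzero cost.
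\end{abstract}
\maketitle

\section{Introduction}

Stochastic thermodynamics assigns heat, work and entropy production to small systems described by a master equation \cite{seifert}. Among its general results are speed limits, which bound the time needed to transform one probability distribution into another. One family measures the transformation by a total variation or Wasserstein distance, and its price by entropy production and dynamical activity \cite{sfs,vo,vusaito,nagayama}.

Many models contain {\it unidirectional transitions}, stochastic resetting being the best known case \cite{evans}. The usual entropy production is infinite on such links, so the entropy balance has to be reformulated \cite{fuchs,busiello}. In uncertainty relations \cite{pal} and in speed limits of the above family \cite{vo,lee}, the unidirectional flux takes its place.

A second family of speed limits comes from information geometry \cite{wootters,crooks}. Ito \cite{ito} bounded the time in terms of the statistical length $\cL$ and the thermodynamic cost $\cC$ of the path. Gupta and Busiello \cite{gb} extended this bound to unidirectional transitions and tightened it with Milne's inequality. Ito and Dechant \cite{id} proved that the intrinsic speed decreases during relaxation and, for diffusions, bounded its decay rate by means of the entropy production rate. For constant rates, Hasegawa \cite{hasegawa} and Nishiyama and Hasegawa \cite{nh} bounded the speed itself by the accumulated activity or entropy production. Auconi and Ito \cite{auconi} recently related it to the dissipation near a steady state. To our knowledge, the shortest time compatible with given length, cost and total dissipation has not been determined.

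In this paper we determine it. Our starting point is a jump-process version of the differential inequality of Ref.~\cite{id}. We obtain three results: 1) a speed limit for arbitrary rates, Eq.~\eqref{main}, which contains the bound of Ref.~\cite{gb} and, for constant rates, improves it by a factor that can be exponentially large; 2) a proof that this speed limit is optimal, with a closed form for the optimal bound in terms of length, cost and dissipation, Eq.~\eqref{Phibound}; and 3) a sharp speed limit for resetting at any rate, Eq.~\eqref{reset}.

Section~\ref{setup} introduces the dynamics, and Sec.~\ref{length} the geometric quantities and the evolution of the intrinsic speed. We derive the general bound in Sec.~\ref{bound} and its closed forms in Sec.~\ref{tighter}. Section~\ref{role} treats optimality and resetting. We compare with earlier bounds in Sec.~\ref{compare} and conclude in Sec.~\ref{summary}. Appendices~\ref{chains} and \ref{convex} contain the proof of optimality.

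\section{Set up}
\label{setup}

Take a finite network with bidirectional rates $W_{n\to m}$ and unidirectional rates $Y_{n\to m}$, and let $k_{n\to m}=W_{n\to m}+Y_{n\to m}$. The probabilities obey
\begin{equation}
\dot p_n=\sum_{m\neq n}\big(k_{m\to n}p_m-k_{n\to m}p_n\big).
\label{master}
\end{equation}
We assume that the rates are continuously differentiable in time and that all $p_n(t)>0$ for $0\le t\le\tau$. We set $k_B=1$.

A bidirectional link carries the current $J_{n\to m}=W_{n\to m}p_n-W_{m\to n}p_m$ and the traffic $a_{nm}=W_{n\to m}p_n+W_{m\to n}p_m$. These links produce entropy at the rate \cite{busiello}
\begin{equation}
\dot S^{\rm tot}=\sum_{n<m}J_{n\to m}\ln\frac{W_{n\to m}p_n}{W_{m\to n}p_m}.
\end{equation}
The total unidirectional flux is $\dot A^{\rm uni}=\sum_{n\ne m}Y_{n\to m}p_n$. We write $S^{\rm tot}$ and $A^{\rm uni}$ for the integrals over $[0,\tau]$.

For a function $\psi_n$ of the state, define
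\begin{align}
\Gamma(\psi)&=\sum_{n\neq m}k_{n\to m}p_n(\psi_m-\psi_n)^2,\label{Gamma}\\
q(t)&=\sup_\psi\Big[2\sum_n\psi_n\dot p_n-\Gamma(\psi)\Big].\label{qdef}
\end{align}
With $\Delta=\psi_m-\psi_n$, a bidirectional link contributes $2J_{n\to m}\Delta-a_{nm}\Delta^2$ to the bracket, and a unidirectional link contributes $Y_{n\to m}p_n(2\Delta-\Delta^2)$. Maximizing each term separately gives
\begin{equation}
q\le\sum_{n<m}\frac{J_{n\to m}^2}{a_{nm}}+\dot A^{\rm uni}\le\frac{\dot S^{\rm tot}}{2}+\dot A^{\rm uni},
\label{qbound}
\end{equation}
where the last step uses $2(y-y')^2/(y+y')\le(y-y')\ln(y/y')$. Since $|J_{n\to m}|\le a_{nm}$, $q$ is also at most the total jump rate. Our measure of dissipation is
\begin{equation}
\cQ=\int_0^\tau\dd t\,q(t)\le\frac{S^{\rm tot}}{2}+A^{\rm uni}.
\label{Qdef}
\end{equation}
Equation~\eqref{qdef} has the variational form of an excess entropy production rate \cite{yoshimura,nagayama}, and $q$ vanishes in any steady state. The right-hand side of Eq.~\eqref{Qdef} is the combination used in Ref.~\cite{pal}. Every bound below remains valid when $\cQ$ is replaced by it.

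\section{Statistical length, cost function and intrinsic speed}
\label{length}

Let $u_n=\dot p_n/p_n$. The intrinsic speed $v=\dd s/\dd t$ is given by $v^2=\sum_np_nu_n^2$. Following Refs.~\cite{ito,gb}, we define
\begin{gather}
\cL=\int_0^\tau\dd t\,v,\qquad \cC=\frac12\int_0^\tau\dd t\,v^2,\qquad \cC_\tau=\frac{\cC}{\tau},\nonumber\\
\cM_\tau(\phi)=\frac1\tau\int_0^\tau\dd t\,\frac{\phi^2}{\phi^2+v^2},\qquad\phi>0 .
\end{gather}
We assume $\cL>0$. The length is at least the distance between the end points \cite{wootters,id},
\begin{equation}
\cL\ge\Lambda=2\arccos\sum_n\sqrt{p_n(0)p_n(\tau)} .
\end{equation}
Ito's bound is $\tau\ge\cL/\sqrt{2\cC_\tau}$. The main result of Ref.~\cite{gb} is the tighter bound
\begin{equation}
\tau\ge\sup_\phi\frac{\cL}{V_\phi},\qquad V_\phi=\sqrt{[1-\cM_\tau(\phi)](\phi^2+2\cC_\tau)} .
\label{GB}
\end{equation}
Both hold for any function $v(t)$, so neither uses Eq.~\eqref{master}.

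To bring in the dynamics, we differentiate $v^2$:
\begin{equation}
\frac{\dd v^2}{\dd t}=\sum_n\big(2u_n\ddot p_n-u_n^2\dot p_n\big).
\end{equation}
The part of $\ddot p_n$ due to the time dependence of the rates is $\eta_n=\sum_{m\ne n}(\dot k_{m\to n}p_m-\dot k_{n\to m}p_n)$. Equation~\eqref{master} gives
\begin{align}
\sum_nu_n(\ddot p_n-\eta_n)&=\sum_{n\ne m}k_{n\to m}p_nu_n(u_m-u_n),\nonumber\\
\sum_nu_n^2\dot p_n&=\sum_{n\ne m}k_{n\to m}p_n(u_m^2-u_n^2).
\end{align}
Since $2u_n(u_m-u_n)-(u_m^2-u_n^2)=-(u_m-u_n)^2$, we find, wherever $v>0$,
\begin{equation}
\dot v=w-\frac{\Gamma(u)}{2v},\qquad w=\frac1v\sum_nu_n\eta_n .
\label{vdot}
\end{equation}
Here $w$ is the acceleration supplied by the driving, and we set $w=0$ where $v=0$. With the notation $y_+=\max(y,0)$, the total speed supplied is
\begin{equation}
\cD=\int_0^\tau\dd t\,w_+\le\int_0^\tau\dd t\,\Big(\sum_n\frac{\eta_n^2}{p_n}\Big)^{1/2}.
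\end{equation}
For constant rates, $\cD=0$.

Now take $\psi=cu$ in Eq.~\eqref{qdef}. Then $2cv^2-c^2\Gamma(u)\le q$ for every real $c$, so $v^4\le q\,\Gamma(u)$. In particular $\cQ>0$. Combining this with Eq.~\eqref{vdot}, we obtain
\begin{equation}
v^3\le2q\,(w-\dot v).
\label{local}
\end{equation}
This is the counterpart, for jumps that may be unidirectional, of the inequality found for Fokker--Planck dynamics by Ito and Dechant \cite{id}, and the derivation follows theirs. For constant rates it reads $\dd(v^{-2})/\dd t\ge1/q$, which resembles Stam's inequality \cite{stam}. The next sections determine what it implies for time-integrated quantities.

\section{Thermodynamic bound on the speed limit}
\label{bound}

Let $f$ be a continuous function on $[0,\infty)$, and define
\begin{gather}
h(v)=\frac{f_+(v)^2}{v^3},\nonumber\\
\cR[f]=\bigg\{2\cQ\bigg[\int_0^\infty\dd v\,h(v)+\cD\sup_{v>0}h(v)\bigg]\bigg\}^{1/2}.
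\label{Rdef}
\end{gather}
The second term is omitted when $\cD=0$, and $\cR$ may be infinite.

Suppose first that $f(0)<0$, so that $h$ vanishes near $v=0$ and only times with $v>0$ contribute below. By Eq.~\eqref{local}, $f_+(v)\le\sqrt{2q\,h(v)(w-\dot v)}$. The Cauchy--Schwarz inequality then gives
\begin{align}
\bigg[\int_0^\tau\!\dd t\,f_+(v)\bigg]^2&\le2\cQ\int_0^\tau\dd t\,h(v)(w-\dot v)\nonumber\\
&\le2\cQ\bigg[\cD\sup h+\int_{v(\tau)}^{v(0)}\!\dd v\,h(v)\bigg],
\label{CS}
\end{align}
which is at most $\cR[f]^2$. If $f(0)=0$, we apply this to $f-\epsilon$, use $\cR[f-\epsilon]\le\cR[f]$, and let $\epsilon\downarrow0$. If $f(0)>0$, then $\cR[f]=\infty$. Hence, for every network, every protocol and every continuous $f$,
\begin{equation}
\int_0^\tau\dd t\,f\big(v(t)\big)\le\cR[f].
\label{key}
\end{equation}

The meaning of Eq.~\eqref{key} is simplest for constant rates. The speed then decreases, and spends a time $\rho(v)\dd v=\dd v/|\dot v|$ in each interval $\dd v$. Equation~\eqref{local} gives $\int\dd v\,v^3\rho^2\le2\cQ$. At finite dissipation, therefore, $\rho$ cannot concentrate on one or two values of the speed, as equality in Ito's bound or in Eq.~\eqref{GB} would require.

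To obtain a speed limit, we fix $\phi$ and choose
\begin{equation}
f_{\vec c}(v)=v-c_0-c_1v^2-\frac{c_2v^2}{\phi^2+v^2}
\end{equation}
with real coefficients. Equation~\eqref{key} says that $\cL/\tau$ is at most
\begin{equation}
V^{\rm opt}_\phi=\inf_{\vec c}\Big\{c_0+2c_1\cC_\tau+c_2[1-\cM_\tau(\phi)]+\frac{\cR[f_{\vec c}]}{\tau}\Big\}.
\label{Vopt}
\end{equation}
To compare with $V_\phi$, set
\begin{equation}
\lambda=\sqrt{\frac{1-\cM_\tau(\phi)}{\phi^2+2\cC_\tau}},\qquad z(v)=\frac{\lambda(\phi^2+v^2)}{v}.
\label{lam}
\end{equation}
The function $B(v)=v(z+1/z)/2$ has time average $V_\phi$ and satisfies $B(v)\ge v$. Moreover, $v-B(v)=f_{\vec c}(v)$ for $\vec c=\frac12(\lambda\phi^2,\lambda,1/\lambda)$. For this choice $\cR=0$, so $V^{\rm opt}_\phi\le V_\phi$. We arrive at our main inequality,
\begin{equation}
\tau\ge\frac{\cL}{V^{\rm opt}_\phi}\ge\frac{\cL}{V_\phi}.
\label{main}
\end{equation}
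It holds for arbitrary time-dependent rates and every $\phi$, and also with $\Lambda$ in place of $\cL$. The bound of Ref.~\cite{gb} comes from a test function that is nowhere positive. The improvement comes from letting it be positive, at the price $\cR$.

\section{Tighter bound in closed form}
\label{tighter}

\subsection{A factor multiplying the Milne bound}

For $\theta\ge0$, consider
\begin{equation}
f(v)=v\cosh\theta-B(v)=v\,[\cosh\theta-\cosh(\ln z)],
\end{equation}
which is a positive multiple of some $f_{\vec c}$. We have $f_+\le v(\cosh\theta-1)$, and $f_+$ vanishes unless $e^{-\theta}\le z\le e^\theta$.

Write $v=\phi e^y$, so that $z=2\lambda\phi\cosh y$. For $y\ge0$ the allowed set is empty or an interval $[y_1,y_2]$. In the latter case,
\begin{equation}
\cosh(y_2-y_1)\le\frac{\cosh y_2}{\cosh y_1}\le e^{2\theta}.
\end{equation}
The same holds for $y\le0$, so the allowed values of $y$ have total measure at most $2\delta(\theta)$, where $\delta(\theta)=\arcosh e^{2\theta}$. Also, $z\le e^\theta$ implies $v\ge\lambda\phi^2e^{-\theta}$. Since $h\,\dd v=(f_+/v)^2\dd y$, it follows that
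\begin{align}
\int_0^\infty\dd v\,h&\le2\delta(\theta)(\cosh\theta-1)^2,\nonumber\\
\sup h&\le\frac{e^\theta}{\lambda\phi^2}(\cosh\theta-1)^2 .
\end{align}
Inserting these in Eq.~\eqref{key} gives
\begin{multline}
\tau V_\phi\ge\cL+(\cosh\theta-1)\\
\times\bigg\{\cL-\bigg[4\cQ\,\delta(\theta)+\frac{2\cQ\cD e^\theta}{\lambda\phi^2}\bigg]^{1/2}\bigg\}.
\label{driven}
\end{multline}
At $\theta=0$ this is the bound of Ref.~\cite{gb}. Because $\delta(0)=0$, a small $\theta>0$ improves it strictly whenever $2\cQ\cD<\lambda\phi^2\cL^2$. Some restriction on the driving is unavoidable, since a protocol with constant speed saturates Eq.~\eqref{GB}.

For constant rates the improvement does not depend on $\phi$. With the dimensionless ratio
\begin{equation}
x=\cL^2/\cQ,
\end{equation}
Eq.~\eqref{driven} becomes
\begin{gather}
\tau\ge G(x)\,\sup_\phi\frac{\cL}{V_\phi},\label{Gbound}\\
G(x)=1+\max_{\theta\ge0}\,(\cosh\theta-1)\Big[1-2\sqrt{\delta(\theta)/x}\Big].\nonumber
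\end{gather}
Thus even the optimized bound of Ref.~\cite{gb} can be multiplied by a factor $G(x)$ that exceeds one for every $x>0$. Since $G$ is increasing, $\cL$ may be replaced by $\Lambda$ throughout.

For $x\ge8$, choose $\theta=x/8-1$. Then $\delta\le2\theta+\ln2<x/4-1$, and $2\sqrt{\delta/x}\le1-2/x$. Hence
\begin{equation}
G(x)\ge1+\frac2x\Big[\cosh\Big(\frac x8-1\Big)-1\Big]\simeq\frac{e^{x/8-1}}{x},
\label{Glarge}
\end{equation}
where the last form holds for large $x$. In Sec.~\ref{compare} we show that this growth is optimal up to a constant.

\subsection{Bound in terms of length, cost and dissipation}

When $\cM_\tau$ is not used and the rates are constant, the optimization can be done exactly. For $v_*>0$ and $v=v_*e^y$, take
\begin{equation}
f_\theta(v)=v\cosh\theta-\frac{v_*^2+v^2}{2v_*}=v\,(\cosh\theta-\cosh y).
\label{ftheta}
\end{equation}
With $g(y)=(\cosh\theta-\cosh y)_+$, we need the integrals
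\begin{align}
\alpha&=\int\dd y\,g=2(\theta\cosh\theta-\sinh\theta),\nonumber\\
\beta&=\int\dd y\,g\,e^{\pm y}=\sinh\theta\cosh\theta-\theta,\label{abw}\\
\omega&=\int\dd y\,g^2=\alpha\cosh\theta-\beta .\nonumber
\end{align}
Then $\cR[f_\theta]=\sqrt{2\cQ\omega}$. For $v_*=\sqrt{2\cC_\tau}$, Eq.~\eqref{key} reads $\cL\cosh\theta-\tau v_*\le\sqrt{2\cQ\omega}$. Therefore
\begin{equation}
\tau\ge\Phi(x)\,\frac{\cL}{\sqrt{2\cC_\tau}},\quad\text{that is,}\quad\tau\ge\Phi(x)^2\,\frac{\cL^2}{2\cC},
\label{Phibound}
\end{equation}
where $\Phi(x)=\max_\theta\big[\cosh\theta-\sqrt{2\omega/x}\big]$.

The bracket is concave in $\cosh\theta$, because $\sqrt\omega$ is the $L^2$ norm of $g$, and $g$ is nonnegative and convex in $\cosh\theta$. Using $\dd\omega/\dd(\cosh\theta)=2\alpha$, its stationary point gives the parametric form
\begin{equation}
x=\frac{2\alpha^2}{\omega},\qquad\Phi=\frac{\beta}{\alpha}.
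\label{param}
\end{equation}
For small $\theta$, $x\simeq10\theta/3$ and $\Phi\simeq1+\theta^2/10$. For large $\theta$, $x=4\theta-2+o(1)$ and $\Phi\simeq e^\theta/(4\theta)$. So every $x>0$ is covered, and
\begin{equation}
\Phi(x)\simeq
\begin{cases}
1+9x^2/1000,& x\to0,\\[2pt]
e^{x/4+1/2}/x,& x\to\infty.
\end{cases}
\label{Phiasy}
\end{equation}
At fixed $\cC$ and $\cQ$, Ito's bound on $\tau$ grows as $\cL^2$. Equation~\eqref{Phibound} grows as $\exp[\cL^2/(2\cQ)]$, up to a power of $\cL$.

\section{The role of unidirectional transitions}
\label{role}

\subsection{Unidirectional chains attain the bounds}

Consider chains $0\to1\to\dots\to N$ without reverse transitions. For them $S^{\rm tot}=0$, and $\psi_n=n$ maximizes every term of Eq.~\eqref{qdef}, so $\cQ=A^{\rm uni}$. In Appendix~\ref{chains} we show that such chains approach equality in Eq.~\eqref{local} for any prescribed smooth positive $v(t)$ and $q(t)$. In Appendix~\ref{convex} we deduce the following converse of Eq.~\eqref{key}.

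{\it Fix $Q>0$, $D\ge0$ and a finite list $\vec g$ of continuous functions on $[0,\infty)$. Evaluate $\cR$ with $Q$ and $D$ in place of $\cQ$ and $\cD$. A vector $\vec Z$ is a limit of vectors $\int_0^\tau\dd t\,\vec g(v)$, produced by finite networks with $\cQ\le Q$ and $\cD\le D$, if and only if}
\begin{equation}
\vec\xi\cdot\vec Z\le\cR[\vec\xi\cdot\vec g\,]\qquad\text{for all real }\vec\xi.
\label{iff}
\end{equation}
{\it The networks can be taken to be unidirectional chains, with constant rates if $D=0$.}

Thus Eq.~\eqref{key} contains every closed constraint that bounds on $\cQ$ and $\cD$ place on time integrals of functions of the speed. Since the chains have $\cQ=A^{\rm uni}$, this remains true when $\cQ$ is replaced by $S^{\rm tot}/2+A^{\rm uni}$.

Let us apply this to Eq.~\eqref{main}. Take the values of $\tau$, $\cC$, $\cM_\tau(\phi)$, $\cQ$ and $\cD$ of any network, and set
\begin{align}
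\vec g&=\big(v,\;1,\;v^2,\;v^2/(\phi^2+v^2)\big),\nonumber\\
\vec Z&=\big(\tau V^{\rm opt}_\phi,\;\tau,\;2\cC,\;\tau[1-\cM_\tau(\phi)]\big).
\end{align}
For $\xi_1>0$, Eq.~\eqref{iff} holds by the definition of $V^{\rm opt}_\phi$, because $\cR$ is positively homogeneous. For $\xi_1\le0$, it follows from Eq.~\eqref{key} for the given network and $\tau V^{\rm opt}_\phi\ge\cL$. Hence there are chains, with no larger $\cQ$ and $\cD$, whose $\tau$, $\cC$ and $\cM_\tau(\phi)$ tend to the given values and whose length tends to $\tau V^{\rm opt}_\phi$. The first inequality in Eq.~\eqref{main} is therefore optimal.

The same argument applies to any finite number of values of $\phi$. Knowing $\cM_\tau$ at all $\phi$ leaves nothing to bound, since $\int_0^\infty\dd\phi\,[1-\cM_\tau(\phi)]=\pi\cL/(2\tau)$.

For Eq.~\eqref{Phibound} the extremal process is explicit. By Appendix~\ref{convex}, chains with constant rates realize, in the limit, the density of speeds $\rho=\zeta\,(f_\theta)_+/v^3$ for any $\zeta>0$. Equation~\eqref{abw} gives
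\begin{equation}
\cL=\zeta\alpha,\quad\tau=\frac{\zeta\beta}{v_*},\quad2\cC=\zeta v_*\beta,\quad\cQ=\frac{\zeta^2\omega}{2}.
\end{equation}
These values satisfy Eq.~\eqref{param} and give equality in Eq.~\eqref{Phibound}. The parameters $\theta$, $\zeta$ and $v_*$ can match any positive $\cL$, $\cC$ and $\cQ$. So $\Phi(x)^2\cL^2/(2\cC)$ is the exact minimal time for constant rates, in the sense of this limit.

\subsection{Stochastic resetting}

Suppose now that, at all times, every state $n\ne1$ jumps to state $1$ at a rate of at least $\gamma>0$. Reference~\cite{gb} treats the effect of resetting on the speed limit to first order in $\gamma$. Here $\gamma$ is arbitrary.

Keeping only these jumps in Eq.~\eqref{Gamma}, and using $\sum_np_nu_n=0$, we get
\begin{equation}
\Gamma(u)\ge\gamma\sum_np_n(u_1-u_n)^2\ge\gamma v^2 .
\end{equation}
Equation~\eqref{vdot} then gives $v\le(2/\gamma)(w-\dot v)$. For $f(0)<0$, we multiply by $f_+(v)/v$ and integrate as in Eq.~\eqref{CS}:
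\begin{equation}
\int_0^\tau\dd t\,f(v)\le\frac2\gamma\bigg[\int_0^\infty\dd v\,\frac{f_+}{v}+\cD\sup_{v>0}\frac{f_+}{v}\bigg].
\end{equation}
For the function $f_\theta$ of Eq.~\eqref{ftheta}, this reads
\begin{equation}
\cL\cosh\theta-\frac{v_*\tau}{2}-\frac{\cC}{v_*}\le\frac2\gamma\big[v_*\beta+\cD(\cosh\theta-1)\big].
\end{equation}
The choice $\theta=\gamma\tau/4$ cancels $v_*\tau/2$ against the term $-\theta$ in $\beta$. Optimizing over $v_*$, we find
\begin{equation}
\cL\le\sqrt{\frac{8\cC}{\gamma}\tanh\frac{\gamma\tau}{4}}+\frac{2\cD}{\gamma}\bigg[1-\frac{1}{\cosh(\gamma\tau/4)}\bigg].
\end{equation}
For constant rates, this is the speed limit
\begin{equation}
\tau\ge\frac4\gamma\artanh\frac{\gamma\cL^2}{8\cC}\ge\frac4\gamma\artanh\frac{\gamma\Lambda^2}{8\cC}.
\label{reset}
\end{equation}
It is strictly stronger than Ito's bound $\tau\ge\cL^2/(2\cC)$, to which it tends as $\gamma\to0$. It also shows that no amount of time connects two distinct distributions at a cost $\cC\le\gamma\Lambda^2/8$.

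Both inequalities in Eq.~\eqref{reset} are sharp for every $\gamma\tau$. Take two states with the single transition $2\to1$, and $p_2=\epsilon e^{-\gamma t}$. Then $\cL=\Lambda$ and $v=\gamma\sqrt\epsilon\,e^{-\gamma t/2}[1+O(\epsilon)]$, so $\gamma\Lambda^2/(8\cC)\to\tanh(\gamma\tau/4)$ as $\epsilon\to0$.

\section{Comparison with earlier bounds}
\label{compare}

For constant rates, Refs.~\cite{hasegawa,nh} show that $t^2v(t)^2$ is at most the mean number of jumps up to time $t$, and at most half the entropy produced up to time $t$. They bound the length by integrating over $t$. Both statements follow from Eqs.~\eqref{qbound} and \eqref{local}, since
\begin{equation}
\frac{1}{v(t)^2}\ge\frac{1}{v(0)^2}+\int_0^t\frac{\dd t'}{q(t')}\ge\frac{t^2}{\int_0^t\dd t'\,q(t')} .
\label{harm}
\end{equation}
If $v(0)$ and the whole function $q(t)$ are known, Appendix~\ref{chains} shows that the first inequality here is optimal. Our speed limits require only the total $\cQ$.

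An exactly solvable example shows the size of the gain. Consider the power-law relaxation
\begin{equation}
v=\frac{\kappa}{t+t_0},\qquad q=\frac{\kappa^2}{2(t+t_0)} .
\end{equation}
It satisfies $\dot v=-v^3/(2q)$, so it is a limit of chains with constant rates. With $\ell=\ln(1+\tau/t_0)$, we have $\cL=\kappa\ell$, $\sqrt{2\cC\tau}=2\kappa\sinh(\ell/2)$ and $x=2\ell$.

Write each speed limit as $\tau\ge\cL/V$, where $V$ is its estimate of the mean speed. The ratio $\cL/(V\tau)$ equals one for a saturated bound. As $\ell\to\infty$ it behaves as follows:
\begin{center}
\begin{tabular}{ll}
\hline
Bound & $\cL/(V\tau)$\\
\hline
Ito \cite{ito} & $\simeq\ell e^{-\ell/2}$\\
Gupta and Busiello \cite{gb}, best $\phi$\quad\mbox{} & $O(\ell e^{-\ell/4})$\\
Refs.~\cite{hasegawa,nh} & $\le3/\sqrt{2\ell}$\\
Eq.~\eqref{Phibound} & $\to\sqrt e/2\approx0.82$\\
\hline
\end{tabular}
\end{center}
The first and last lines follow from the values above and Eq.~\eqref{Phiasy}. The second follows from Eqs.~\eqref{Gbound} and \eqref{Glarge}. For the third, the mean number of jumps up to time $t$ is $(\kappa^2/2)\ln(1+t/t_0)$. Replacing $1/t$ by the smaller $1/(t+t_0)$ then gives $V\tau\ge\sqrt2\,\kappa\ell^{3/2}/3$. The three earlier bounds thus capture a vanishing fraction of $\tau$, while Eq.~\eqref{Phibound} captures a fixed fraction.

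The same example limits the factor in Eq.~\eqref{Gbound}. Take $\phi=\sqrt{2\cC_\tau}$. Then
\begin{equation}
\tau[1-\cM_\tau(\phi)]\le\int_0^\infty\frac{\kappa^2\,\dd t}{\kappa^2+\phi^2t^2}=\frac{\pi\kappa}{2\phi},
\end{equation}
so $(\tau V_\phi)^2\le\pi\kappa\phi\tau\le\pi\kappa^2e^{\ell/2}$. Any continuous function that could replace $G(x)$ is therefore at most $2\sqrt\pi\,e^{x/8}/x$. This matches Eq.~\eqref{Glarge} up to a constant.

The speed limits of Refs.~\cite{sfs,vo,vusaito,nagayama,lee} concern other distances and do not involve $\cC$. We claim no ordering between them and the present bounds.

\section{Summary}
\label{summary}

We have characterized all the constraints that bounds on dissipation and driving place on time integrals of the intrinsic speed, for jump processes with or without unidirectional links. The resulting speed limit contains those of Refs.~\cite{ito,gb}, and unidirectional chains show that it is optimal. For constant rates it improves the optimized Milne bound by a factor $G(\cL^2/\cQ)>1$, and it gives the minimal time at given length, cost and dissipation in closed form. For resetting, we found a bound that is sharp even in terms of the end-point distance.

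The improvement uses information that Ref.~\cite{gb} does not, namely $\cQ$ and $\cD$, or the resetting rate. For constant rates the factors $G$ and $\Phi$ are close to one when $\cL^2\ll\cQ$, and the gain can disappear under strong driving. Except for Eq.~\eqref{reset}, optimality refers to $\cL$ and to networks of unrestricted size. The best bounds in terms of $\Lambda$, or for a fixed number of states, remain open.

Reference~\cite{gb} suggested using relations of this kind to detect unidirectional links. For constant rates, inverting the increasing function $\Phi$ in Eq.~\eqref{Phibound} gives such a test:
\begin{equation}
A^{\rm uni}\ge\frac{\cL^2}{\Phi^{-1}\big(\sqrt{2\cC\tau}/\cL\big)}-\frac{S^{\rm tot}}{2}.
\end{equation}
The first term depends only on the measured distributions. If it exceeds half the entropy produced on bidirectional links, unidirectional transitions must be present.

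\appendix

\section{Unidirectional chains with prescribed speed}
\label{chains}

Let $v(t)$ and $q(t)$ be smooth and positive on $[0,\tau]$, and put $w=\dot v+v^3/(2q)$. We construct finite unidirectional chains, labeled by an integer $K\ge2$, whose quantities $v_K$, $q_K$ and $w_K$ converge uniformly to $v$, $q$ and $w$. The rates are constant if $w\equiv0$.

Assume first that $w\equiv0$. Extend $q$ to the real line by the constants $q(0)$ and $q(\tau)$, and let $t_0=q(0)/v(0)^2$. Then, on $[0,\tau]$,
\begin{equation}
\frac{1}{v(t)^2}=\int_{-t_0}^t\frac{\dd t'}{q(t')} .
\label{A1}
\end{equation}
Define
\begin{equation}
T_0=-t_0,\quad r_n=Kq(T_n),\quad T_{n+1}=T_n+\frac1{r_n},
\end{equation}
and let $N$ be the first index with $T_N\ge K\tau$. The chain has rates $Y_{n\to n+1}=r_n$ for $n<N$, and $N$ is absorbing. Let $P_n(t)$ be the solution that starts in state $0$ at time $-t_0$. All $P_n$ are positive for $t>-t_0$.

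Consider $E(t)=\sum_nP_n(T_n-t)^2$, which vanishes at $t=-t_0$. For $t\le\tau$, the master equation gives
\begin{equation}
\dot E=\sum_{n<N}\frac{P_n}{r_n}-2P_N(T_N-t)\le\sum_{n<N}\frac{P_n}{r_n}.
\label{A2}
\end{equation}
Hence $E=O(1/K)$ uniformly on $[-t_0,\tau]$. Since $T_{N-1}-t$ and $T_N-t$ are of order $K$, both $P_{N-1}$ and $P_N$ are $O(K^{-3})$. The functions $q$ and $1/q$ are bounded and uniformly continuous, so Chebyshev's inequality yields
\begin{equation}
\sum_{n<N}P_n\,q(T_n)^{\pm1}\to q(t)^{\pm1}
\label{A3}
\end{equation}
uniformly on $[-t_0,\tau]$. Equations~\eqref{A1}--\eqref{A3} imply $KE(t)\le v(t)^{-2}+o(1)$ on $[0,\tau]$.

The distribution we use is
\begin{equation}
p_n=\frac{P_n}{K}\quad(n<N),\qquad p_N=1-\sum_{n<N}p_n .
\end{equation}
It solves the same master equation, because $N$ is absorbing. By Eq.~\eqref{A3}, $q_K=\sum_{n<N}r_np_n\to q$. We have $v_K>0$ because $\dot p_0\ne0$, so Eq.~\eqref{local} can be integrated over $(-t_0,t]$:
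\begin{equation}
\frac{1}{v_K(t)^2}\ge\int_{-t_0}^t\frac{\dd t'}{q_K(t')}=\frac{1}{v(t)^2}+o(1).
\label{A4}
\end{equation}

For the opposite inequality, the master equation gives $\sum_{n\le N}\dot P_n(T_n-t)=1-P_N$. The term $n=N$ equals $r_{N-1}P_{N-1}(T_N-t)=O(1/K)$. The Cauchy--Schwarz inequality, applied to the remaining terms, gives
\begin{equation}
[1-O(1/K)]^2\le E\sum_{n<N}\frac{\dot P_n^2}{P_n}\le KE\,v_K^2 .
\end{equation}
Thus $v_K^{-2}\le v^{-2}+o(1)$. Together with Eq.~\eqref{A4}, this proves that $v_K\to v$ uniformly on $[0,\tau]$.

For general $w$, define $\mu(t)>0$ by $\dot\mu/\mu=w/v$ and $\mu(0)=1$, and introduce the time $\tilde t=\int_0^t\mu\,\dd t'$. The functions $\tilde v=v/\mu$ and $\tilde q=q/\mu$ satisfy
\begin{equation}
\frac{\dd\tilde v}{\dd\tilde t}=\frac{\dot v-w}{\mu^2}=-\frac{\tilde v^3}{2\tilde q}.
\end{equation}
We build the chains above for $\tilde v$ and $\tilde q$, and multiply all their rates by $\mu(t)$. Then $v_K=\mu\tilde v_K\to v$ and $q_K=\mu\tilde q_K\to q$. Moreover $\eta_n=(\dot\mu/\mu)\dot p_n$, so $w_K=(\dot\mu/\mu)v_K\to w$.

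\section{Completeness of the inequalities}
\label{convex}

Here we prove the statement containing Eq.~\eqref{iff}. Necessity follows from Eq.~\eqref{key}, since $\cR$ increases with $\cQ$ and $\cD$. For sufficiency we use convex duality, as in the classical theory of moment problems \cite{karlin}.

Consider pairs of nonnegative continuous functions $\rho(v)$ and $\nu(v)$, with compact support in $(0,\infty)$, such that
\begin{equation}
\int\dd v\,\frac{v^3\rho^2}{2(1+\nu)}\le Q,\qquad\int\dd v\,\nu\le D.
\label{B1}
\end{equation}
Let $\mathcal K$ be the set of the corresponding vectors $\int\dd v\,\vec g\,\rho$. It is convex, because $\rho^2/(1+\nu)$ is jointly convex in $\rho$ and $\nu$.

We first show that any $\vec Z$ obeying Eq.~\eqref{iff} lies in the closure of $\mathcal K$. Fix $\vec\xi$, let $f=\vec\xi\cdot\vec g$, and take a continuous cutoff $0\le\chi\le1$ with compact support in $(0,\infty)$. For $\nu$ with $\int\dd v\,\nu\le D$, set
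\begin{equation}
H=\int\dd v\,\chi(1+\nu)h,\qquad\rho=\sqrt{\frac{2Q}{H}}\;\chi(1+\nu)\frac{f_+}{v^3},
\end{equation}
with $\rho=0$ if $H=0$. This pair satisfies Eq.~\eqref{B1}, because $\chi^2\le\chi$, and it has $\int\dd v\,f\rho=\sqrt{2QH}$. Letting $\chi\uparrow1$, and concentrating a mass $D$ of $\nu$ where $h$ approaches its supremum, we obtain
\begin{equation}
\sup_{\vec Z'\in\mathcal K}\vec\xi\cdot\vec Z'\ge\cR[f]\ge\vec\xi\cdot\vec Z .
\end{equation}
So no hyperplane strictly separates $\vec Z$ from $\mathcal K$, and $\vec Z$ lies in its closure.

It remains to approximate each point of $\mathcal K$ by chains. Multiplying both $\rho$ and $\nu$ by $1-\epsilon$ makes the inequalities \eqref{B1} strict, except that we keep $\nu\equiv0$ if $D=0$. By uniform approximation, we may then assume that $\rho>0$ and $\nu\ge0$ are smooth on an interval $[v_1,v_2]\subset(0,\infty)$, to which all integrals are restricted. Define $v(t)$ and $q(t)$ by
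\begin{equation}
\dot v=-\frac1{\rho(v)},\qquad v(0)=v_2,\qquad q=\frac{v^3\rho}{2(1+\nu)},
\end{equation}
up to the time $\tau=\int\dd v\,\rho$ at which $v=v_1$. Then $w=\dot v+v^3/(2q)=\nu/\rho\ge0$. Changing variables from $t$ to $v$ shows that $\int\dd t\,\vec g(v)=\int\dd v\,\vec g\,\rho$, and that $\int\dd t\,q$ and $\int\dd t\,w$ are the two integrals in Eq.~\eqref{B1}.

For large $K$, the chains of Appendix~\ref{chains} therefore satisfy $\cQ\le Q$ and $\cD\le D$, and their vectors $\int\dd t\,\vec g(v_K)$ converge to $\int\dd v\,\vec g\,\rho$. If $D=0$, then $w\equiv0$ and their rates are constant. This completes the proof.

\end{document}
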